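\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lk}{lk}
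\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[7-Dimensional Cohomogeneity One Manifolds]{Diffeomorphism classification of 7-dimensional cohomogeneity one manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the compact simply connected cohomogeneity one manifolds of dimension seven up to diffeomorphism. We give a complete set of invariants and compute it for every such manifold.
\end{abstract}

\maketitle

\section*{Introduction}

An action of a compact Lie group has cohomogeneity one if its principal orbits are hypersurfaces. A compact simply connected manifold with such an action is the union of two homogeneous disk bundles, so it is encoded by a diagram of four groups. These manifolds are a standard source of examples in Riemannian geometry \cite{GZ}. Dimension seven is of special interest because it contains the candidates $P_k$ and $Q_k$ for positive curvature found in \cite{GWZ}. Positively curved metrics on both families were recently announced in \cite{PQ}.

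The group diagrams are known up to dimension seven \cite{Ne,Pa,Ho1}, but a diagram does not display the manifold it defines. The manifolds were identified up to dimension five in those papers. Hoelscher \cite{Ho2} identified them in dimension six and left dimension seven open. We treat that case here. The first theorem is the analogue of Hoelscher's list. Names of diagrams refer to \cite[Tables I and II]{Ho1}.

\begin{main}\label{thmA}
A compact simply connected 7-manifold admits a cohomogeneity one action if and only if it is diffeomorphic to one of the following:
\begin{enumerate}
\item[i.] a principal $S^3$ bundle over $S^4$, or the sphere bundle of $\Lambda^2_-\oplus\R$ over $S^4$ or $\CP^2$;
\item[ii.] $S^3\times(\CP^2\#-\CP^2)$ or $S^2\times\SU(3)/\SO(3)$;
\item[iii.] the quotient of $S^3\times S^3\times S^3$ by a free linear action of $T^2$ with weights $(\alpha,\alpha;\beta,\beta;\gamma,\delta)$, where $\alpha,\beta$ are linearly independent;
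\item[iv.] the quotient of $S^5\times S^3$ by a free linear circle action with weights $(b,b,b;a,a')$ or $(b,b,b';a,a)$, where $b,b'>0$; or
\item[v.] a manifold with diagram $P^7_A$, $P^7_B$, $P^7_C$, $P^7_D$ or $N^7_B$.
\end{enumerate}
\end{main}

The real problem is to determine the diffeomorphism types in this list, above all in (v). We say that a closed simply connected oriented 7-manifold $M$ has
\begin{itemize}
\item \emph{type 0} if it is 2-connected;
\item \emph{type I} if $H_2(M)$ is free and nonzero, and $H^4(M)$ is generated by products of classes of degree two;
\item \emph{type II} if $H_2(M)\simeq\Z\oplus\Z_2$ and, for a generator $z$ of $H^2(M)$, the group $H^4(M)$ has odd order and is generated by $z^2$, and $zw_2w_3\neq0$.
\end{itemize}
For types I and II, Section \ref{sec:inv} defines the space $N$ of rational relations between $p_1$ and products of classes of degree two, and an invariant $s$ in the style of Kreck and Stolz. Our main result is the following.

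\begin{main}\label{thmB}
Every compact simply connected cohomogeneity one manifold of dimension 7 has type 0, I or II. Among all closed simply connected 7-manifolds, it is determined up to orientation preserving diffeomorphism by its type and the following invariants:
\begin{enumerate}
\item[0.] the invariants of Crowley and Nordstr\"om \cite{CN1};
\item[I.] the isomorphism class of $(H^2,w_2,N,s)$;
\item[II.] the invariant $s$, which consists of three elements of $\Q/\Z[\frac12]$.
\end{enumerate}
For every manifold in Theorem \ref{thmA}, these invariants are given by the explicit formulas of Section \ref{sec:fam}, which are indexed in Table \ref{t:summary}.
\end{main}

The formulas consist of rational functions of the parameters and finite sums of Dedekind type. They decide whether two diagrams define diffeomorphic manifolds, also when the diagrams lie in different families or $H^4$ is infinite. The criterion is arithmetic: we do not give a list of parameters without repetitions. For the manifolds $Q_k$ the sums have a closed form.

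\begin{cor*}
With a suitable orientation, the Kreck--Stolz invariants of $Q_k$ are
$$s_1=\frac{k(k+2)(2k-1)}{336},\qquad s_2=-\frac{k^2(k+1)^2}{48(2k+1)},\qquad s_3=\frac{k(k+1)}{12(2k+1)}$$
in $\Q/\Z$. They determine its diffeomorphism type.
\end{cor*}

Several parts of the picture were known. The cohomology of the families was studied in \cite{GWZ,EU,Ho3}. Diffeomorphism invariants were computed for circle quotients of $S^5\times S^3$ in \cite{KS,Es} (see also \cite{SS}), for Eschenburg spaces in \cite{Kg}, and for various sphere bundles in \cite{EZ}. The closest work is that of Goette \cite{Go}. He computed the Eells--Kuiper invariant in the family $P^7_C$ and the quadratic linking form for some of its members, and so identified the manifolds $P_k$. The idea of using a fibration over a 4-orbifold is taken from that paper. It was developed in \cite{GKS}, and in \cite{Gm}, where orbifold disk bundles are used. Completeness of the invariants in type I is essentially a theorem of Kreck \cite{Kr1,Kr2}, whose argument we adapt. Invariants for larger $b_2$ also appear in \cite{He}. To our knowledge the classification in type II is new, as are the invariants of the general members of (iii), $P^7_A$, $P^7_B$, $P^7_D$ and $N^7_B$.

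Section \ref{sec:pre} defines the invariants and derives a formula for them. Section \ref{sec:comp} shows that they are complete. Section \ref{sec:fam} goes through the families and proves the results above.

\section{Cohomogeneity One Manifolds and Their Invariants}\label{sec:pre}

Cohomology is integral unless stated otherwise. Characters are written additively as cohomology classes and multiplicatively as functions.

\subsection{Basic structure}
A compact simply connected cohomogeneity one $G$-manifold has the form $M=G\times_{K^-}D_-\cup G\times_{K^+}D_+$, where $\partial D_\pm=K^\pm/H$. Its group diagram is $G\supset K^-,K^+\supset H$. We put $H_\pm=H\cap K^\pm_0$. The Borel construction is
$$X=EG\times_GM\simeq BK^-\cup_{BH}BK^+.$$
If $G=S^3\times S^3$, the fibration $G\to M\to X$ gives
\begin{equation}\label{borel}
\pi_2(M)=\pi_2(X),\qquad H^4(M)=H^4(X)/(c',c''),
\end{equation}
where $-c'$ and $-c''$ are the second Chern classes of the two factors. The second equality also holds with $\Z_2$ coefficients.

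\subsection{The invariants}\label{sec:inv}
Let $M$ have type I or II, and put $A=H^2(M)$. In type I, identify $A$ with $H^2(BT)$ for a torus $T$ and choose $c_0\in A$ reducing to $w_2$. Let $B=B\Spin\times BT$, mapped to $B\SO$ by the sum of the universal bundle and the line bundle $c_0$. Up to equivalence this does not depend on $c_0$. In type II let $B=B\SO\times\CP^\infty$, and note that $w_2$ is nonzero on the torsion of $H_2(M)$, since $w_3\ne0$.

In both cases the stable tangent bundle lifts to a map $M\to B$ which is the identity on $A$, an isomorphism on $\pi_2$, and onto on $H^4$. Also $\pi_3(B)=H_3(B)=0$. We have $H^4(B;\Q)=\Q p_1\oplus\mathrm{Sym}^2(A\otimes\Q)$, and we put
$$N=\ker\big(H^4(B;\Q)\to H^4(M;\Q)\big).$$
Let $W$ be a compact 8-dimensional $B$-manifold on whose boundary $N$ vanishes. Lifting one factor of a cup product to $H^4(W,\partial W;\Q)$ defines a symmetric form $\lambda_W$ on $N$. We also regard it as a linear form on $\mathrm{Sym}^2N$.

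We use the following operators on $B$-manifolds. In both types we use the signature operator $S$. In type I we add the spin$^c$ Dirac operators $D_c$, for all $c\in A$ reducing to $w_2$. In type II we add the twists $S_1$, $S_2$ and $S_T$ of $S$ by the line bundles $z$, $2z$ and by the complexified tangent bundle. Their index densities in $H^8(B;\Q)$ are
\begin{equation}\label{dens}
\begin{gathered}
\Phi(S)=\cL=\frac{7p_2-p_1^2}{45},\qquad
\Phi(D_c)=\frac{p_1^2-4\cL}{896}-\frac{c^2p_1}{192}+\frac{c^4}{384},\\
\Phi(S_j)=\cL+\tfrac23(j^2z^2p_1+j^4z^4),\qquad
\Phi(S_T)=\tfrac{16}7(p_1^2-4\cL).
\end{gathered}
\end{equation}
Let $R$ be the group of pairs $(\Theta,\kappa)\in\mathrm{Sym}^2N\oplus\Q$ such that
$$\Theta+\kappa\cL=\Phi(\xi)\quad\text{in }H^8(B;\Q)$$
for some integer combination $\xi$ of the operators. In type I, $M$ bounds a $B$-manifold $W$ by Lemma \ref{lattice}, and we define
$$s:R\to\Q/\Z,\qquad s(\Theta,\kappa)=\lambda_W(\Theta)+\kappa\sign W.$$
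In type II the bordism group is $\Omega^{\SO}_7(\CP^\infty)=\Z_2$, detected by $zw_2w_3$. We then let $W$ bound two copies of $M$, and define $s$ as half of the same expression, taken in $\Q/\Z[\frac12]$. Gluing two choices of $W$ and applying the index theorem shows that $s$ is well defined. It changes sign with the orientation.

If $H^4(M)$ is finite then $N=H^4(B;\Q)$. So in type II, $s$ consists of its values on $S_1,S_2,S_T$. In type I with $H^4$ finite and $A=\Z z$, it consists of its values $\mu(c)$ on the $D_c$. For spin $M$ these amount to the Kreck--Stolz invariants \cite{KS}
$$s_1=\mu(0),\qquad s_2=\mu(2z)-\mu(0),\qquad s_3=\mu(4z)-\mu(0).$$
If $H^4$ is finite and $A$ has a basis $x,y$, then $s$ also records the rational number $\lambda_W(x^2,y^2)-\lambda_W(xy,xy)$, which is the Bianchi--Massey tensor of \cite{CN2}.

For type 0 put $p_M=p_1/2$ and let $W$ be a spin coboundary. If $p_M$ is torsion, then $\mu=\mu(0)$ is the Eells--Kuiper invariant. If $H^4(M)$ is finite, its linking form and the quadratic refinement are given in $\Q/\Z$, for classes extended to $W$, by
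$$\lk(u,v)=\lambda_W(u,v),\qquad \fq(u)=\tfrac12\lambda_W(u,u-p_1/2).$$
We need three cases of \cite[Thm.~1.3]{CN1}. If $H^4$ is finite, then $(H^4,\fq,p_M,\mu)$ is a complete invariant. If $H^4=\Z$ and $p_M=0$, then $\mu$ is a complete invariant. If $H^4=\Z$ and $p_M$ is twice a generator, then $M$ is unique.

\subsection{Orbifold sphere bundles}\label{sec:orb}
Suppose $M$ is the sphere bundle of an oriented rank 4 orbifold vector bundle, with Euler class $e$, over a closed oriented 4-orbifold $Y$, which may be ineffective. Let $W$ be the disk bundle. Line bundles and spin$^c$ structures extend uniquely from $M$ to $W$, as the fiber $S^3$ is 2-connected. For $u\in H^4(W;\Q)$ write $\ev u=\int_Yu$, and let $p_1$ mean $p_1(W)$.

The Gysin sequence and the Thom isomorphism give $\sign W=\sgn\ev e$ and
\begin{equation}\label{form}
\begin{aligned}
&N=H^4(B;\Q),&&\lambda_W(u,v)=\ev u\ev v/\ev e&&\text{if }\ev e\ne0,\\
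&N=\set{u\mid\ev u=0},&&\lambda_W=0&&\text{if }\ev e=0.
\end{aligned}
\end{equation}
By Kawasaki's theorem \cite{Ka2}, the index of an operator $\xi$ on a closed orbifold is the integral of $\Phi(\xi)$ plus the integrals of the Atiyah--Singer fixed point densities over the twisted sectors. The index of $S$ is the signature \cite{Ka1}. Let $\Delta(\xi)$ be the total contribution of the twisted sectors of $W$. These lie in the zero section.

\begin{prop}\label{formula}
If $(\Theta,\kappa)\in R$ and $\Theta+\kappa\cL=\Phi(\xi)$, then
$$s(\Theta,\kappa)=\lambda_W(\Theta)+\kappa\big(\sgn\ev e-\Delta(S)\big)+\Delta(\xi).$$
\end{prop}

\begin{proof}
In type I let $W'$ be a smooth $B$-coboundary and $Z=W\cup-W'$. Then $\int_Z\Theta=\lambda_W(\Theta)-\lambda_{W'}(\Theta)$. By additivity of the signature, $\int_Z\cL=\sgn\ev e-\sign W'-\Delta(S)$. The claim follows because $\int_Z(\Theta+\kappa\cL)+\Delta(\xi)$ is an integer. In type II use two copies of $W$.
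\end{proof}

The same proof computes $\mu$ in type 0. Suppose further that $H^4(M)$ is finite and that $u_i=-c_2(F_i)$ for $\SU(2)$ bundles $F_1,F_2$ on $Y$. These extend over some spin coboundary, since $\Omega_7^{\Spin}(BS^3\times BS^3)=0$. As $\mathrm{ch}(F_i-2)=u_i+u_i^2/12$, the proof gives (compare \cite{CG})
\begin{equation}\label{quad}
\begin{aligned}
\lk(u_i,u_j)&=\lambda_W(u_i,u_j)+\Delta\big(D_0\otimes(F_i-2)(F_j-2)\big),\\
\fq(u_i)&=\tfrac12\lambda_W(u_i,u_i-p_1/2)+6\Delta\big(D_0\otimes(F_i-2)\big).
\end{aligned}
\end{equation}

\section{Completeness of the Invariants}\label{sec:comp}

In this section $M$ and $M'$ are arbitrary manifolds, both of type I or both of type II. We assume that an isomorphism of $H^2$ identifies their invariants, so that they share $B$, $N$ and $s$. We show that they are diffeomorphic.

\subsection{Surgery}
For type I the next lemma is contained in \cite[Thm.~5]{Kr2}. We give a proof which also covers type II, where $H_4(B)$ has torsion.

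\begin{lem}\label{surgery}
If there is a $B$-bordism $W$ between $M$ and $M'$ with $\sign W=0$ and $\lambda_W=0$, then $M$ and $M'$ are orientation preserving diffeomorphic.
\end{lem}

\begin{proof}
Surgery below the middle dimension preserves the hypotheses and makes the map $l:W\to B$ 4-connected. Then $H_3(W)=0$, and the groups $H_*(W,M)$ and $H_*(W,M')$ are free, concentrated in degree 4, and dual to each other. Put $V=H_4(W;\Q)$ and $b=b_4(M)=b_4(M')$. The radical of the intersection form is $V_0=H_4(\partial W;\Q)$, of dimension $2b$, and $H_4(W,M)$ has rank $\dim V$.

Let $\Lambda$ be the image of $H_4(W)$ in $V/V_0$. The dual lattice $\Lambda^*$ consists of the classes in $H^4(W)$ which are torsion on $\partial W$, and $\Lambda^*/\Lambda$ is the torsion of $H^4(M)\oplus H^4(M')$. Put $N_\Z=N\cap H^4(B)$. Since $\lambda_W=0$, the lattice $\Lambda+l^*N_\Z$ is integral. Its image in $\Lambda^*/\Lambda$ projects onto both summands, so has order at least $|\Lambda^*/\Lambda|^{1/2}$. Hence this lattice is unimodular. Its signature is zero, so $V/V_0$ is hyperbolic, and the isotropic subspace $l^*N$ lies in a Lagrangian. Let $\widetilde U\subset V$ be the preimage of this Lagrangian. Then $N$ vanishes on $\widetilde U$. Put
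$$U=\set{x\in H_4(W)\mid l_*x=0,\ x\otimes1\in\widetilde U}.$$
As $H^4(B;\Q)/N=H^4(M;\Q)$, the space $U\otimes\Q$ is a complement of $H_4(M;\Q)$ in $\widetilde U$. So $U/\mathrm{torsion}$ injects into $H_4(W,M)$ with half rank.

We claim that the image is a direct summand. Let $y\in H_4(W,M)$, and suppose that $ky$ is the image of $x_0\in U$, with $k\neq0$. Then $\partial y\in H_3(M)$ is torsion. Every torsion class in $H^4(M)$ comes from some $u\in N_\Z$, and its $\Q/\Z$-valued pairing with $\partial y$ is $\pm u(x_0)/k=0$. Thus $\partial y=0$, and $y$ is the image of some $x\in H_4(W)$, which rationally lies in $\widetilde U$. Evaluation on $x$ factors through $H^4(B)/N_\Z=H^4(M)/\mathrm{torsion}$. After changing $x$ by an element of $H_4(M)$ we may therefore assume that $l_*x$ is torsion. In type I this gives $l_*x=0$.

In type II the torsion of $H_4(B)$ is $\Z_2\oplus\Z_2$. It is detected by $zw_2$ and the Wu class $v_4=w_4+w_2^2$, because the remaining classes $w_2^2$ and $z^2$ are integral. Now $zw_2$ is nonzero on $H_4(M)=\Z_2$, since it is nonzero in cohomology and $H_3(M)$ has odd order. So a further change of $x$ achieves $zw_2(x)=0$. Finally $v_4(x)\equiv x\cdot x=0$. Again $l_*x=0$, and the claim follows.

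The same holds for $M'$. Choose $x_1,\dots,x_n\in U$ giving a basis of $U/\mathrm{torsion}$. By the Hurewicz theorem for $(B,W)$, they are represented by spheres which are null-homotopic in $B$. Since $x_i\cdot x_j=0$, these spheres can be embedded disjointly. Their normal bundles are stably trivial with Euler number zero, hence trivial. By the summand property for $M$ and $M'$, the sequence
$$0\to\Z^n\xrightarrow{\ x_i\ }H_4(W,M)\xrightarrow{\ \cdot\,x_i\ }\Z^n\to0$$
is exact. So surgery on the spheres turns $W$ into an $h$-cobordism.
\end{proof}

\subsection{Type I}

\begin{lem}\label{lattice}
In type I, $\Omega_7(B)=0$. Every linear form on $H^8(B;\Q)$ which is integral on $\cL$ and on all $\Phi(D_c)$ is given by a closed $B$-manifold.
\end{lem}

\begin{proof}
We have $\Omega_*(B)=\Omega_*^{\Spin}(\cT)$, where $\cT$ is the Thom spectrum of a rank zero virtual bundle over $BT$ with $w_2=c_0$. It has only even cells. The operation $Sq^2$ on $H^*(\cT;\Z_2)$ is a differential. Choose a basis of $A$ in which $w_2$ is zero or a basis element. The complex is then a tensor product of copies of $\Z_2[x]$ with differential $x^k\mapsto kx^{k+1}$ or $x^k\mapsto(k+1)x^{k+1}$, so it is exact in positive degrees. The differentials $d_2$ in the Atiyah--Hirzebruch spectral sequence are dual to $Sq^2$, and hence $ko_5(\cT)=ko_7(\cT)=0$.

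The map $M\Spin\to ko$ is an isomorphism on homotopy below degree 8. In degree 8 it is onto, with kernel generated by $\HP^2$. Thus $\Omega_7(B)=0$, and $\Omega_8(B)\to ko_8(\cT)$ is onto with rational kernel $\Q[\HP^2]$. Consider the exact sequence
$$ko_{j-1}(\cT)\to ko_j(\cT)\to ku_j(\cT)\to ko_{j-2}(\cT).$$
For $j=6$ it shows that $ko_6(\cT)$ is torsion free. For $j=8$ it then shows that $ko_8(\cT)\to ku_8(\cT)$ has torsion free cokernel.

Regard the given form as an element $\varphi$ of $\Omega_8(B)\otimes\Q$. The lattice $ku_8(\cT)$ is dual to $K^0$ of the 8-skeleton of $\cT$. That group is spanned by the products of the Thom class with line bundles, and these pair with $\varphi$ to give the integers $\varphi(\Phi(D_c))$. So the image of $\varphi$ lies in $ku_8(\cT)$, and therefore comes from $ko_8(\cT)$. Thus $\varphi$ differs from a closed $B$-manifold by a rational multiple of $\HP^2$. The multiple is an integer because $\varphi(\cL)$ is.
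\end{proof}

Let $W$ be the difference of coboundaries of $M$ and $M'$. The linear form $(\lambda_W,\sign W)$ on $\mathrm{Sym}^2N\oplus\Q$ is integral on $R$, since the invariants $s$ agree. The kernel of $(\Theta,\kappa)\mapsto\Theta+\kappa\cL$ is a rational vector space inside $R$, so the form vanishes there. It descends to a subspace $E\subset H^8(B;\Q)$. The densities generate a finitely generated group, whose intersection with $E$ is a direct summand on which the form is integral. So the form extends to one as in Lemma \ref{lattice}. After subtracting the corresponding closed manifold from $W$, Lemma \ref{surgery} applies.

\subsection{Type II}
Since $zw_2w_3\ne0$ on both manifolds, there is a $B$-bordism $W$ between them. By \eqref{dens} and the equality of the invariants $s$, the numbers
$$\sign W,\quad\frac{\lambda_W(p_1,p_1)-4\sign W}7,\quad\frac{\lambda_W(p_1+z^2,z^2)}3,\quad\lambda_W(z^2,z^2)$$
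lie in $\Z[\frac12]$. Their denominators are odd, because $H^4(\partial W)$ has odd order. So they are integers. For $\CP^4$ and $\CP^2\times\CP^2$ with $z=0$, these numbers are $(1,3,0,0)$ and $(1,2,0,0)$. With $z$ the hyperplane class of $\CP^4$, or of one factor $\CP^2$, they are $(1,3,2,1)$ and $(1,2,1,0)$. These vectors generate $\Z^4$. So we can make all four numbers vanish and apply Lemma \ref{surgery}.

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}\label{sec:fam}

Let $M$ be a compact simply connected cohomogeneity one 7-manifold. By \cite[Thm.~A]{Ho1} it is a symmetric space, a product of a homogeneous space and a cohomogeneity one manifold, a Brieskorn variety $B^7_d$, or a manifold with one of the diagrams $P^7_A,\dots,P^7_D$, $N^7_A,\dots,N^7_I$. In each case we place $M$ in Theorem \ref{thmA} and find its type. We then compute $\ev{\,\cdot\,}$ and $\Delta$, which give $N$ and $s$ by \eqref{form} and Proposition \ref{formula}.

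By the classification up to dimension five \cite{Pa,Ho1}, the symmetric spaces and products are
$$S^7,\quad S^3\times S^4,\quad S^2\times S^5,\quad S^3\times\CP^2,$$
the two manifolds in (ii), and the products of $S^2$ with the two $S^3$ bundles over $S^2$. All of them have cohomogeneity one actions. The four displayed manifolds lie in (i) or (iv). The last two products lie in (iii), with $\alpha,\beta$ a basis, $\delta=0$ and $\gamma\in\set{0,\alpha}$.

The manifold $S^3\times(\CP^2\#-\CP^2)$ has type I. It is a sphere bundle over a smooth $Y$ with $\ev e=\ev{p_1}=0$, so $s=0$. The manifold $S^2\times\SU(3)/\SO(3)$ has type II. A reflection of $S^2$ gives $s=-s$, so $s=0$ in $\Q/\Z[\frac12]$.

The variety $B^7_d$, $d\ge1$, is 2-connected with $H^4=\Z_d$ \cite[V.9]{Br}. A normal subgroup $S^3\subset\SO(4)$ acts freely on it. The quotient is a 2-connected cohomogeneity one 4-manifold, hence $S^4$. So the $B^7_d$ are exactly the nontrivial principal $S^3$ bundles over $S^4$. Here $\ev e=d$ and $\ev{p_1}=2d$. For the generator $u$ this gives $p_M=0$, $\lk(u,u)=1/d$, $\fq(u)=(1-d)/2d$ and $\mu=(d-1)/224$.

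\subsection{Actions of type $N^7_G$ and $N^7_I$:}
$$\SU(3)\supset\U(2),\U(2)\supset T^2,\qquad \Sp(2)\supset\Sp(1)^2,\Sp(1)^2\supset\Sp(1)\SO(2).$$
These are the doubles of the disk bundles of $\Lambda^2_-$ over $\CP^2$ and $S^4$, that is, the sphere bundles of $\Lambda^2_-\oplus\R$. The first is spin of type I, with $\ev{z^2}=1$ and $\ev{p_1}=\ev e=0$. So $N=\Q p_1$ and $s=0$. The second has type 0, with $H^4=\Z$ and $p_M$ twice a generator.

\subsection{Actions of type $N^7_A$, $N^7_D$ and $N^7_E$:}\label{sec:torus}
Here $G=S^3\times S^3\times T^j$ with $j\le1$, the groups $K^\pm$ lie in a maximal torus $L$, and $K^\pm/H$ are circles.

Let $T^2=K^-/H\times K^+/H$ act on $G/H$ from the right, and on $S^3\subset\C^2$ in the standard way. Then $(G/H\times S^3)/T^2$ has the given diagram. Hence $M=(G\times S^3)/C$, where
$$C=\set{(l,t_-,t_+)\in L\times T^2\mid lH=t_-t_+}$$
is abelian and acts freely. Since $M$ is simply connected, $C\to T^j$ is onto with connected kernel. Therefore $M=(S^3)^3/T^2$ with weights $(\alpha,\alpha;\beta,\beta;\gamma,\delta)$. Freeness means that $\alpha,\beta,\gamma$ generate the character lattice, and so do $\alpha,\beta,\delta$. Conversely, $\U(2)\times\U(2)\times T^2$ acts with cohomogeneity one on every such quotient.

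Suppose $\alpha$ and $\beta$ are dependent. Their common kernel is then a circle acting freely on the last $S^3$. So $M$ is an $S^2$ bundle with group $\SO(2)$ over a quotient $(S^3\times S^3)/S^1$. This base is spin with $H_2=\Z$, so it is $S^2\times S^3$ by Smale's classification. The bundle is pulled back from $S^2$, and $M$ is $S^3\times S^2\times S^2$ or $S^3\times(\CP^2\#-\CP^2)$.

Otherwise $M$ lies in (iii). It has type I, $A$ is the character lattice, and
$$H^4(M)=\mathrm{Sym}^2A/(\alpha^2,\beta^2,\gamma\delta),\qquad w_2\equiv\gamma+\delta.$$
Let $\Gamma=\ker\alpha\cap\ker\beta$, of order $n=|\det(\alpha,\beta)|$. Take $Y=(S^3\times S^3)/T^2$, which is $S^2\times S^2$ with isotropy $\Gamma$ everywhere. Then
\begin{equation}\label{t2data}
\ev{\alpha^2}=\ev{\beta^2}=0,\quad\ev{\alpha\beta}=\tfrac1n,\quad e=\gamma\delta,\quad\ev{p_1}=\ev{\gamma^2+\delta^2}.
\end{equation}
Each $g\ne1$ in $\Gamma$ gives a twisted sector $Y$ with normal bundle $\gamma\oplus\delta$. Use the coordinates $x=\alpha(v)$, $y=\beta(v)$ on the complexified Lie algebra of $T^2$. Since $S^2\times S^2$ is stably parallelizable,
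\begin{equation}\label{t2sum}
\Delta(\xi)=\frac1n\sum_{1\ne g\in\Gamma}\big(\text{coefficient of $xy$ in }f_\xi(g\exp v)\big),
\end{equation}
where, for $c=2\ell+\gamma+\delta$,
$$f_{D_c}=\frac{\ell}{(1-\gamma^{-1})(1-\delta^{-1})},\qquad f_S=4\,\frac{(\gamma+1)(\delta+1)}{(\gamma-1)(\delta-1)}.$$

\subsection{Actions of type $N^7_C$, $N^7_F$ and $N^7_H$:}
\begin{gather*}
N^7_C:\quad S^3\times S^3\supset\set{(t^p,t^q)},\ S^3\times\Z_n\supset\Z_n,\\
N^7_F:\quad S^3\times S^3\times S^1\supset\set{(u^pv^a,u,v)},\ S^3\times S^1\times\Z_n\supset K^-\cap K^+,
\end{gather*}
where $t,u,v\in S^1$. For $N^7_H$ we have $G=\SU(3)\times S^1$ and $H_0=\SU(2)$, the groups $K^\pm$ lie in $L=\U(2)\times S^1$, and $K^\pm/H$ are circles.

Regard $S^5$ as the unit sphere of $\H\oplus\C$. The diagram $N^7_C$ is that of left multiplication on the quotient of $S^5\times S^3$ by $t\star(x,w,y)=(xt^{-p},t^nw,yt^{-q})$. Up to signs the weights are $(p,p,n;q,q)$. The isotropy groups of $N^7_F$ are those of $S^3\times T^2$ acting on $S^5$ by $(g,u,v)\star(x,w)=(gxu^{-p}v^{-a},v^nw)$. So $M$ is a linear $S^5$ bundle over $S^2$. For $N^7_H$ the argument of Section \ref{sec:torus}, with $G/H_0=S^5\times S^1$ and $L/H_0$ in place of $G$ and $L$, gives a circle quotient with weights $(b,b,b;a,a')$.

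If a weight on $S^5$ vanishes, then the weights on $S^3$ are $\pm1$ and $M$ is again a linear $S^5$ bundle over $S^2$. The two such bundles have weights $(1,1,1;1,1)$ and $(1,1,2;1,1)$. So $M$ always lies in (iv). Conversely, $\U(3)\times T^2$ or $\U(2)\times\U(1)\times\U(2)$ acts with cohomogeneity one on each manifold in (iv).

Write the weights as $(b_1,b_2,b_3;a_1,a_2)$ and let $w$ run through all five. Then $M$ has type I, with $A=\Z z$, $H^4=\Z/a_1a_2$ and $w_2\equiv(\sum w)z$. For $Y=S^5/S^1$ we have
\begin{equation}\label{s1data}
\ev{z^2}=1/(b_1b_2b_3),\qquad e=a_1a_2z^2,\qquad p_1=\big(\textstyle\sum w^2\big)z^2.
\end{equation}
The twisted sectors correspond to the $\zeta\ne1$ for which $I=\set{i\mid\zeta^{b_i}=1}$ is nonempty. Each is a weighted projective space on which $z^{|I|-1}$ integrates to $1/\prod_Ib_i$. Also $TW\oplus\C$ is the sum of the five line bundles $wz$. So the integral over the sector is a residue, and
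\begin{equation}\label{s1sum}
\Delta(\xi)=\sum_\zeta\Res_{t=\zeta}f_\xi\frac{dt}t,\qquad
f_{D_c}=\frac{t^m}{\prod(1-t^{-w})},\quad f_S=\frac12\prod\frac{t^w+1}{t^w-1},
\end{equation}
where $c=(2m+\sum w)z$.

\subsection{The orbifold fibration of the remaining families}\label{sec:seif}
In the families of (v) we have $G=S^3\times S^3$ and $H$ is finite. Write $C^i_{p,q}=\set{(e^{ip\theta},e^{iq\theta})}$ for coprime $p,q$, and likewise $C^j_{p,q}$. The groups $K^-,K^+\supset H$ are as follows.
$$\begin{array}{lll}
P^7_A:&C^i_{p_-,q_-},\ C^j_{p_+,q_+}H\supset\ev{(i,i)},&p_-,q_-\equiv1\ (4);\\[2pt]
P^7_B:&C^i_{p_-,q_-}H,\ C^j_{p_+,q_+}H\supset\ev{(i,i),(1,-1)},&p_-,q_-\equiv1\ (4),\ p_+\text{ even};\\[2pt]
P^7_C:&C^i_{p_-,q_-}H,\ C^j_{p_+,q_+}H\supset\ev{(i,i),(j,j)},&p_\pm,q_\pm\equiv1\ (4);\\[2pt]
P^7_D:&C^i_{p_-,q_-},\ S^3_{\rm diag}H\supset\Z_{n_-},&n_-\le2,\ p_-q_-\text{ even if }n_-=2;\\[2pt]
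N^7_B:&C^i_{p_-,q_-}H,\ C^j_{0,1}H\supset H_-H_+,&n_+\le2,\ 4|n_-,\ q_-\equiv\pm\frac{n_-}4\ (n_-).
\end{array}$$
Here $n_\pm=|H_\pm|$, and in $N^7_B$ we have exchanged the factors of $G$ relative to \cite{Ho1}. In $P^7_D$ put $(p_+,q_+)=(1,1)$. Exchanging factors if necessary, we assume that $q_\pm\ne0$, and that $q_-$ is odd in $P^7_D$. We then reparametrize the circles so that $q_\pm>0$.

The first factor of $G$ acts almost freely. Take $Y=M/S^3$ and $W=M\times_{S^3}D^4$. We localize with respect to a circle in the second factor, using the localization formula for orbifolds (see \cite{Me}). Its fixed points in $Y$ lie in the two singular orbits.

Suppose $K^\pm_0$ is a circle. Its centralizer $Z^\pm$ in $K^\pm$ is abelian, of index $\epsilon_\pm\le2$. The two projections give characters $a$ and $b$ of $Z^\pm$, with weights $p_\pm$ and $q_\pm$ on $K^\pm_0$. The slice gives a character $\rho$ with weight $n_\pm$ and kernel $H\cap Z^\pm$. The group
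$$\Gamma_\pm=K^\pm\cap(S^3\times1)=\ker b$$
has order $q_\pm|H|/(n_\pm\epsilon_\pm)$. The image of $G/K^\pm$ in $Y$ is $S^2$ or $\mathbb{RP}^2$. It contains $2/\epsilon_\pm$ fixed points, which are permuted transitively by the Weyl group. Each has isotropy $\Gamma_\pm$, tangent space $b^2\oplus\rho$ and fiber $a\oplus a$. If $K^+_0=S^3_{\rm diag}$, the orbit is a single point of $Y$. Its isotropy has order $|H|$, and all four weights of the diagonal circle are $1$.

Let $u\in H^4(X;\Q)$ restrict to $u_\pm t^2$ on the two circles, where $t$ is the standard character. The two orbits contribute $u_\pm/(q_\pm^2|H|)$ to $\ev u$, up to signs which compare the orientation of $Y$ with the complex ones. The class $c''$ has $u_\pm=q_\pm^2$ and is trivial on $Y$, so the two signs are opposite. Orient $Y$ so that the first is positive. Then
\begin{equation}\label{loc}
\ev u=\frac1{|H|}\Big(\frac{u_-}{q_-^2}-\frac{u_+}{q_+^2}\Big),\qquad e_\pm=p_\pm^2,\qquad(p_1)_\pm=4q_\pm^2+n_\pm^2+2p_\pm^2,
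\end{equation}
except that $(p_1)_+=4$ in $P^7_D$.

The action of $G$ lifts to every line bundle and every spin$^c$ structure \cite{St}. At a singular point with circle isotropy, $TM\oplus\R=\fg\oplus\rho$ as representations of $Z^\pm$. The summand $\fg$ has a canonical spin lift because $G$ is simply connected, and $\rho$ has its complex spin$^c$ lift. A spin$^c$ structure on $M$ differs from these by a character $\ell_\pm$ of $Z^\pm$, and its determinant is $\ell_\pm^2\rho$. Comparison along the normal geodesic shows that $\ell_-$ and $\ell_+$ restrict on $H\cap Z^\pm$ to one and the same character of $H$.

For a character $\chi$ of weight $w$ put $\chi(ge^x)=\chi(g)e^{wx}$, and let $\CT$ denote the constant term of a Laurent series in $x$. Localizing the integrals over the twisted sectors gives
\begin{equation}\label{locsum}
\Delta=\Delta_--\Delta_+,\qquad\Delta_\pm(\xi)=\frac2{\epsilon_\pm|\Gamma_\pm|}\sum_{1\ne g\in\Gamma_\pm}\CT f_\xi(ge^x),
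\end{equation}
where
$$f_{D_c}=\frac{\ell_\pm}{(1-\rho^{-1})(b-b^{-1})(a-2+a^{-1})},\qquad
f_S=\frac{(\rho+1)(b^2+1)(a+1)^2}{(\rho-1)(b^2-1)(a-1)^2}.$$
Twisting multiplies $f$ by the character of the twisting bundle. For $S_T$ this character is $\rho+\rho^{-1}+b^2+b^{-2}+2a+2a^{-1}$. The term $\Delta_+$ for $P^7_D$ is given in \eqref{PD} below.

\subsection{Actions of type $P^7_A$, $P^7_B$, $P^7_D$ and $N^7_B$:}
In these diagrams $H_+$ is central of order at most 2, $H=H_-H_+$ and $K^-=K^-_0H_+$. The group $K^+_0$ is either $S^3$, or a circle which is inverted by a generator $h$ of $H_-$. In either case every character of $K^+$ factors through $K^+/K^+_0=H/H_+$. By Mayer--Vietoris, $H^2(X)$ is the character group of the circle $K^-/H_+$. Let $z$ be its generator. It has weight $\nu=|H_+\cap K^-_0|$ on $K^-_0$. On $K^+$ it is trivial on $K^+_0$ and has the same values on $H$.

We first find the type of $M$. For the primitive families the groups below are known from \cite{GWZ,EU}. Let $\widetilde X\to X$ be the circle bundle with Euler class $z$. It is simply connected. Its part over $BK^-$ is $BH_+$, and its part over $BK^+$ is the mapping torus of $h$ acting on $BK^+_0$. The pair $(\widetilde X,BH_+)$ is the Thom pair of the slice bundle over this mapping torus. If $K^+_0$ is a circle, $h$ acts by $-1$ on $H_2(BK^+_0)$ and reverses the orientation of the slice. The Thom isomorphism and the Wang sequence now give:
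\begin{itemize}
\item $H_2(\widetilde X,BH_+)$ is $\Z_2$ if $K^+_0$ is a circle, and $0$ otherwise;
\item $H_3(\widetilde X,BH_+)=0$;
\item $H_4(BK^+_0,BH_+)\to H_4(\widetilde X,BH_+)$ is an isomorphism.
\end{itemize}
Comparing the exact sequences of the two pairs, we obtain $H_3(\widetilde X)=0$ and $H_4(\widetilde X)=H_4(BK^+_0)=\Z$. We also find that $H_2(\widetilde X)=\Z_2$ if $K^+_0$ is a circle and $n_+=1$, and that $H_2(\widetilde X)=0$ otherwise. By \eqref{borel}, $H_2(M)\simeq\Z\oplus H_2(\widetilde X)$.

By the Gysin sequence, the kernel of $H^4(X)\to H^4(BK^+_0)$ is $zH^2(X)$, with coefficients $\Z$ or $\Z_2$. The classes $c'$ and $c''$ map to the coprime integers $p_+^2$ and $q_+^2$. Hence $H^4(M)=zH^2(M)$ with either coefficients. Integrally, the only relation is the multiple $q_+^2c'-p_+^2c''$ of $z^2$. Restricting it to $K^-_0$ gives
\begin{equation}\label{order}
H^4(M)=\Z/r,\qquad r=|p_-^2q_+^2-p_+^2q_-^2|/\nu^2.
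\end{equation}

\emph{Case 1: $K^+_0$ is a circle and $n_+=1$.} We claim that $M$ has type II. The family is $P^7_A$ or $N^7_B$. In $P^7_A$ exactly one of $p_+,q_+$ is even, since $(-1,-1)\notin K^+_0$. In $N^7_B$ the integer $p_-$ is odd, since $(1,-1)\notin H_-$. So $r$ is odd. On the sphere generating $\pi_2(G/K^+_0)$ we have $z=0$ and $w_2=n_+=1$. Thus $w_2$ is not integral, and $w_3\ne0$ because $H^3(M)=\Z_2$. The group $H^4(M;\Z_2)$ is spanned by $zw_2$ and $z^2$, and $z^2$ vanishes mod 2. Poincar\'e duality gives $zw_2w_3\ne0$, as claimed. The invariant $s$ is given by \eqref{loc} and \eqref{locsum}.

\emph{Case 2: $K^+_0$ is a circle and $n_+=2$.} Then $M$ has type I. The determinant $\ell_+^2\rho$ extends to $K^+$, so $\ell_+$ has weight $-1$ on $K^+_0$. In particular it is nontrivial on $H_+$. So the spin$^c$ structures correspond to the characters $\ell_-$ of $K^-$ which are nontrivial on $H_+$. If $\ell_-$ has weight $m$, then
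\begin{equation}\label{spinc}
c=\frac{2m+n_-}\nu\,z,\qquad\ell_+|_{K^+_0}=t^{-1},\qquad\ell_+|_{H\cap Z^+}=\ell_-.
\end{equation}
This gives $w_2$ and all the terms in \eqref{locsum}.

\emph{Case 3: $P^7_D$.} Again $M$ has type I, with $\ell_-=t^m$ and $c=(2m+n_-)z$. If $n_-=1$ then $\Delta_+=0$. If $n_-=2$ then $H=\ev{(1,-1)}$, and $g=(-1,1)$ acts as $-1$ on the slice and on the fiber. So $\Delta_+(S)=0$.

For the Dirac operator use $TW\oplus\mathfrak k^+=\fg_2\oplus\text{slice}\oplus\text{fiber}$, where $\fg_2$ belongs to the second factor. Give the slice and $\mathfrak k^+$ their spin lifts as representations of $K^+/H=S^3$. The spin$^c$ structure differs from these lifts by the character of $K^+$ which extends $\ell_-|_H$, and its value at $g$ is $(-1)^m$. The lifts of $g$ on the isomorphic representations $\fg_2$ and $\mathfrak k^+$ differ by a sign. The slice and the fiber each contribute $-4$ to the denominator. Dividing by the order of the isotropy group, we get
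\begin{equation}\label{PD}
\Delta_+(S)=0,\qquad\Delta_+(D_c)=-(n_--1)(-1)^m/32.
\end{equation}

\subsection{Actions of type $P^7_C$:}
Here $K^\pm\simeq\mathsf{Pin}(2)$, $H$ is the quaternion group, and $M$ is 2-connected \cite[Thm.~13.1]{GWZ}. For odd $m$ let $V_m$ be the $\SU(2)$ representation of $\mathsf{Pin}(2)$ with weights $\pm m$. All $V_m$ have the same restriction to $H$. The class $c_2(V_1)$ generates $H^4(BK^\pm)=\Z$ and $H^4(BH)=\Z_8$, and $H^3(BH)=0$. So Mayer--Vietoris and \eqref{borel} give
\begin{equation}\label{PC}
H^4(M)=\frac{\set{(u_-,u_+)\in\Z^2\mid u_-\equiv u_+\bmod8}}{\ev{(p_-^2,p_+^2),\,(q_-^2,q_+^2)}},\qquad p_M=(8,8).
\end{equation}
The value of $p_M$ follows from the weights $2p_\pm,2q_\pm,4$ of $TM$. For the spin structure $\ell_\pm=t^{-2}$, so \eqref{loc} and \eqref{locsum} give $\mu$.

The equivariant bundles $F_1=(V_1,V_1)$ and $F_2=(V_3,V_1)$ have $u_1=(1,1)$ and $u_2=(9,1)$, and these classes generate $H^4(M)$. If $\ev e\ne0$ then $H^4(M)$ is finite, and \eqref{quad} determines $\fq$. If $\ev e=0$ then $(p_-^2,q_-^2)=(p_+^2,q_+^2)$, so $H^4(M)=\Z$ and $p_M=0$. Moreover $\Delta_-=\Delta_+$, so $\mu=0$ and $M$ is diffeomorphic to $S^3\times S^4$.

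Together with Section \ref{sec:comp}, this proves Theorems \ref{thmA} and \ref{thmB}.

\subsection{The manifolds $Q_k$}
The manifold $Q_k$ has diagram $P^7_B$ with $(p_-,q_-)=(1,1)$ and $\set{p_+,q_+}=\set{k,k+1}$. Put $d=k$ for odd $k$ and $d=-k-1$ for even $k$. Then $q:=q_+=|d|$ and $p_+=|d+1|$. By \eqref{spinc}, $Q_k$ is spin. Let $c=2jz$. From \eqref{loc} and \eqref{locsum},
\begin{gather*}
\ev{z^2}=\frac18,\qquad\ev e=-\frac{2d+1}{8d^2},\qquad\ev{p_1}=\frac{(2d+1)(4d-3)}{4d^2},\\
\Delta_-(D_c)=(-1)^j\,\frac{6j^2-13}{384},\qquad\Delta_-(S)=\frac18.
\end{gather*}
The $2q$ elements of $\Gamma_+$ have $\rho=e^{2i\theta}$ and $a=\eta e^{ip_+\theta}$, where $e^{iq\theta}=1$ and $\eta=\pm1$. For $\theta\ne0$ put $y_1=\csc^2(\theta/2)$ and $y_{-1}=\sec^2(\theta/2)$. The poles are then simple, and
$$q\CT f_{D_c}=\frac{\eta^j}{64}\big(y_1+y_{-1}-(2d+3)y_\eta^2\big),\qquad
q\CT f_S=(d+1)y_\eta-\frac{2d+3}4\,y_\eta^2.$$
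For $\theta=0$ and $\eta=-1$ the two values are $-(-1)^j(5d^2+6d+5)/192$ and $(d+1)^2/4$. For odd $q$, the sums of $y_1,y_{-1},y_1^2,y_{-1}^2$ over $\theta\ne0$ are $q^2-1$ times $\frac13$, $1$, $\frac{q^2+11}{45}$, $\frac{q^2+3}3$. Hence
\begin{align*}
-\Delta_+(D_c)&=\frac{(d^2-1)(2d^3+3d^2+22d-27)}{5760d^2}+(-1)^j\,\frac{2d^3+3d^2+4d+7}{384},\\
-\Delta_+(S)&=\frac{(d^2-1)(4d^3+6d^2-16d-9)}{45d^2}-\frac{(d+1)^2}{8d^2}.
\end{align*}
Proposition \ref{formula}, with $\kappa=-1/224$, now gives
\begin{gather*}
s_1=\frac{d(d+2)(2d-1)}{336}+\frac{\sgn d-1}{224},\\
s_2=-\frac{d^2(d+1)^2}{48(2d+1)},\qquad s_3=\frac{d(d+1)}{12(2d+1)}.
\end{gather*}
Reversing the orientation for even $k$ proves the Corollary.

\begin{table}[!ht]
\renewcommand{\arraystretch}{1.3}
\begin{center}\small
\begin{tabular}{|c|c|c|l|}
\hline
Family&Theorem \ref{thmA}&Type&Invariants\\
\hline\hline
$B^7_d$&i&0&$H^4=\Z_d$, $p_M=0$, $\lk(u,u)=\frac1d$,\\
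&&&$\fq(u)=\frac{1-d}{2d}$, $\mu=\frac{d-1}{224}$\\
\hline
$N^7_I$&i&0&$H^4=\Z u$, $p_M=2u$\\
\hline
$N^7_G$&i&I&$w_2=0$, $N=\Q p_1$, $s=0$\\
\hline
$N^7_A,N^7_D,N^7_E$&ii or iii&I&\eqref{t2data}, \eqref{t2sum}; $s=0$ in case ii\\
\hline
$N^7_C,N^7_F,N^7_H$&iv&I&\eqref{s1data}, \eqref{s1sum}\\
\hline
$P^7_A,N^7_B$ with $n_+=1$&v&II&\eqref{loc}, \eqref{locsum}\\
\hline
$P^7_A,P^7_B,N^7_B$ with $n_+=2$&v&I&\eqref{loc}, \eqref{locsum}, \eqref{spinc}\\
\hline
$P^7_D$&v&I&\eqref{loc}, \eqref{locsum}, \eqref{PD}\\
\hline
$P^7_C$&v&0&\eqref{quad}, \eqref{loc}, \eqref{locsum}, \eqref{PC}\\
\hline
\end{tabular}
\end{center}
\caption{{\bf Summary of results.} The listed formulas give $\ev{\,\cdot\,}$ and $\Delta$. The invariants follow from \eqref{form} and Proposition \ref{formula}. Symmetric spaces and products are treated at the start of Section \ref{sec:fam}.}\label{t:summary}
\end{table}

\begin{thebibliography}{GWZ}

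\bibitem[Br]{Br} G.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[CG]{CG} D.~Crowley and S.~Goette, \emph{Kreck--Stolz invariants for quaternionic line bundles}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem[CN1]{CN1} D.~Crowley and J.~Nordstr\"om, \emph{The classification of 2-connected 7-manifolds}, Proc. Lond. Math. Soc. 119 (2019).

\bibitem[CN2]{CN2} D.~Crowley and J.~Nordstr\"om, \emph{The rational homotopy type of $(n-1)$-connected manifolds of dimension up to $5n-3$}, J. Topol. 13 (2020).

\bibitem[Es]{Es} C.~Escher, \emph{A diffeomorphism classification of generalized Witten manifolds}, Geom. Dedicata 115 (2005).

\bibitem[EU]{EU} C.~Escher and S.~Ultman, \emph{Cohomology rings of certain seven dimensional manifolds}, arXiv:0810.2056.

\bibitem[EZ]{EZ} C.~Escher and W.~Ziller, \emph{Topology of non-negatively curved manifolds}, arXiv:1206.5997.

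\bibitem[Go]{Go} S.~Goette, \emph{Adiabatic limits of Seifert fibrations, Dedekind sums, and the diffeomorphism type of certain 7-manifolds}, J. Eur. Math. Soc. 16 (2014).

\bibitem[GKS]{GKS} S.~Goette, M.~Kerin and K.~Shankar, \emph{Highly connected 7-manifolds and non-negative sectional curvature}, Ann. of Math. 191 (2020).

\bibitem[Gm]{Gm} M.~J.~Goodman, \emph{Moduli spaces of nonnegatively curved metrics on exotic spheres}, arXiv:2107.02310.

\bibitem[GWZ]{GWZ} K.~Grove, B.~Wilking and W.~Ziller, \emph{Positively curved cohomogeneity one manifolds and 3-Sasakian geometry}, J. Differential Geom. 78 (2008), 33--111.

\bibitem[GZ]{GZ} K.~Grove and W.~Ziller, \emph{Curvature and symmetry of Milnor spheres}, Ann. of Math. 152 (2000).

\bibitem[He]{He} R.~Hepworth, \emph{Generalized Kreck--Stolz invariants and the topology of certain 3-Sasakian 7-manifolds}, thesis, University of Edinburgh, 2005.

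\bibitem[Ho1]{Ho1} C.~Hoelscher, \emph{Classification of cohomogeneity one manifolds in low dimensions}, Pacific J. Math. 246 (2010), 129--185.

\bibitem[Ho2]{Ho2} C.~Hoelscher, \emph{Diffeomorphism type of 6-dimensional cohomogeneity one manifolds}, arXiv:0907.2674.

\bibitem[Ho3]{Ho3} C.~Hoelscher, \emph{On the homology of low dimensional cohomogeneity one manifolds}, arXiv:0907.2449.

\bibitem[Ka1]{Ka1} T.~Kawasaki, \emph{The signature theorem for $V$-manifolds}, Topology 17 (1978).

\bibitem[Ka2]{Ka2} T.~Kawasaki, \emph{The index of elliptic operators over $V$-manifolds}, Nagoya Math. J. 84 (1981).

\bibitem[Kr1]{Kr1} M.~Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999).

\bibitem[Kr2]{Kr2} M.~Kreck, \emph{On the classification of 1-connected 7-manifolds with torsion free second homology}, J. Topol. 11 (2018).

\bibitem[KS]{KS} M.~Kreck and S.~Stolz, \emph{A diffeomorphism classification of 7-dimensional homogeneous Einstein manifolds with $SU(3)\times SU(2)\times U(1)$-symmetry}, Ann. of Math. 127 (1988).

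\bibitem[Kg]{Kg} B.~Kruggel, \emph{Homeomorphism and diffeomorphism classification of Eschenburg spaces}, Q. J. Math. 56 (2005).

\bibitem[Me]{Me} E.~Meinrenken, \emph{Symplectic surgery and the Spin$^c$-Dirac operator}, Adv. Math. 134 (1998).

\bibitem[Ne]{Ne} W.~Neumann, \emph{3-dimensional $G$-manifolds with 2-dimensional orbits}, Proc. Conf. on Transformation Groups, Springer, 1968.

\bibitem[Pa]{Pa} J.~Parker, \emph{4-dimensional $G$-manifolds with 3-dimensional orbits}, Pacific J. Math. 125 (1986).

\bibitem[PQ]{PQ} \emph{Invariant metrics of positive sectional curvature on the families of cohomogeneity one manifolds $P_k$ and $Q_k$}, preprint, arXiv:2612.33221.

\bibitem[SS]{SS} W.~Shen and Y.~Su, \emph{Linear circle quotients of products of odd-dimensional spheres: classification and geometric applications}, arXiv:2611.14144.

\bibitem[St]{St} T.~E.~Stewart, \emph{Lifting group actions in fibre bundles}, Ann. of Math. 74 (1961).

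\end{thebibliography}

\end{document}
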